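\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Action minimizing paths for the Euler-Poisson system:\\ loss of regularity in the reconstruction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reconstruction problem of cosmology asks for a motion of self-gravitating dust that starts from the uniform density and ends at a prescribed one. Loeper showed that it has a unique solution of least action. Without gravity, this is optimal transport on the torus, where smooth positive densities give smooth solutions. We prove that this regularity fails in the presence of gravity. In every dimension $d\ge2$ and for every time horizon, there is an open set of smooth, strictly positive terminal densities for which the optimal map is discontinuous, a vacuum opens immediately, and no classical irrotational solution exists. The proof represents the minimizing path through a classical value function, as in the work of Hynd and Kim, and computes the effect of self-gravity on this function near a planar collapse.
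\end{abstract}

\section{Introduction}
This paper concerns the pressureless Euler-Poisson system
\begin{equation}\label{EP}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)=-a(t)\rho\nabla p,\qquad \Delta p=\rho-1
\end{equation}
on $(0,T)\times\T^d$, subject to the two-point conditions
\begin{equation}\label{BC}
\rho(0)=1,\qquad \rho(T)=\rho_T .
\end{equation}
Here $\T^d=\R^d/\mathbb{Z}^d$, $\rho_T$ is a probability measure, $p(t,\cdot)$ has mean zero, and $a$ is a smooth positive function on $[0,T]$. The case $a\equiv1$ describes self-gravitating dust in a static background. Dust in an expanding universe also obeys \eqref{EP} after a change of variables, with $a$ proportional to the scale factor \cite{MS}. Finding an irrotational solution of \eqref{EP}--\eqref{BC} is known as the {\it reconstruction problem} \cite{FMMS,B7}: one tries to recover the history of matter from its present distribution.

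The problem is variational. Let $\Gamma=C([0,T];\T^d)$. For a probability measure $\eta$ on $\Gamma$, let $\rho(t)$ be the law of $\gamma(t)$, define $p$ by $\Delta p=\rho-1$, and set
\begin{equation}\label{Action}
J(\eta)=\int_\Gamma\int_0^T\frac12|\dot\gamma|^2\,dt\,d\eta(\gamma)+\frac12\int_0^Ta(t)\int_{\T^d}|\nabla p|^2\,dx\,dt .
\end{equation}
By the superposition principle (Theorem 8.2.1 of \cite{AGS}), minimizing $J$ under \eqref{BC} is equivalent to minimizing $\frac12\iint(\rho|v|^2+a|\nabla p|^2)$ over solutions of the continuity equation. For $a\equiv1$, Loeper \cite{L06} proved that the latter problem has a unique minimizer. He showed that it is a weak solution of \eqref{EP}, that it agrees with any smooth potential solution, and that its density is bounded at intermediate times. For the data considered here, the minimizing $\eta$ is the law of a family of trajectories $t\mapsto X(t,x)$ with $X(0,x)=x$; see Proposition \ref{Structure}. We call $X(T,\cdot)$ the {\it optimal map}.

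When $a\equiv0$, this is the quadratic optimal transport problem on the torus. The theory of Caffarelli \cite{Caf}, in the periodic form due to Cordero-Erausquin \cite{CE}, then says that $X(t,\cdot)$ is a smooth diffeomorphism whenever $\rho_T$ is smooth and positive. The same is true with gravity when $d=1$ (Example \ref{OneD}). To our knowledge, whether it is true with gravity for $d\ge2$ has remained open since \cite{L06}. Our main theorem shows that it is not.

\begin{thm}\label{thm1}
Let $d\ge2$ and $T>0$, and let $a$ be smooth and positive on $[0,T]$. There is a smooth, strictly positive probability density $\rho_T$ on $\T^d$ for which:\\
(i) the optimal map does not agree almost everywhere with a continuous map;\\
(ii) for every small enough $t>0$, the density $\rho$ of the minimizer vanishes on a space-time neighborhood of some point $(t,z)$;\\
(iii) the problem \eqref{EP}--\eqref{BC} has no solution $(\rho,v)\in C^1([0,T]\times\T^d)$ with $\operatorname{curl}v=0$.\\
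The same holds for every smooth probability density that is sufficiently close to $\rho_T$ in the uniform norm.
\end{thm}

The closest earlier results are the following. For a given smooth cost, regularity of optimal maps is governed by the condition of Ma, Trudinger and Wang \cite{MTW}. Loeper \cite{L09} proved that this condition is necessary, by considering transport onto two points and then smoothing the target. Lee and McCann \cite{LM} studied the condition for mechanical actions with a prescribed potential. Liu and Loeper \cite{LL} obtained smooth solutions of a model in which the interaction acts at a single intermediate time, under related conditions on the interaction potential. Action minimizing paths for the one-dimensional Euler-Poisson system were studied by Gangbo, Nguyen and Tudorascu \cite{GNT}, and Liu and Pego \cite{LP} recently analyzed reconstruction for the adhesion model.

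We borrow the idea of a two-point target from \cite{L09}, but the theorem of that paper does not apply here. The cost is generated by the unknown density, it need not be smooth, and it changes when the target changes. Moreover, the initial density is fixed, so it cannot be concentrated where the cost behaves badly.

Our starting point is a formula of Hynd and Kim \cite{HK}. They showed that, when the potential energy and the endpoint cost are linear in the measure, the value function on the Wasserstein space is the integral of a classical value function. Minimizing paths are then superpositions of classical minimizers. The action \eqref{Action} is not linear, but it is convex, so this formula applies once the potential is frozen at the minimizer. In particular, we may prescribe a terminal cost instead of $\rho_T$, and then study the single function
\begin{equation}\label{Value}
u(x)=\min\left\{\int_0^T\Big(\frac12|\dot\gamma|^2-a(t)p(t,\gamma)\Big)dt+\Phi(\gamma(T)):\ \gamma(0)=x,\ \gamma(T)\in Y\right\}.
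\end{equation}
We take $d=2$ and let $Y$ consist of a line and two points:
\begin{equation}\label{Ydef}
Y=P\cup\{y^+,y^-\},\qquad P=\{y\in\T^2:y_1=1/2\},\qquad y^\pm=(\pm1/4,0).
\end{equation}

\begin{thm}\label{thm2}
Let $d=2$. There is a probability measure $\rho_*$ supported in $Y$ such that conclusions (i) and (ii) of Theorem \ref{thm1} hold for every probability measure $\rho_T$ in a narrow neighborhood of $\rho_*$.
\end{thm}

Here is an informal description of the example. Nearly all of the mass collapses onto $P$, and a void opens along the line $\{x_1=0\}$. The points $y^\pm$ are fed by two thin lenses, which lie on either side of this line at time zero. The gravitational pull along a lens decreases toward its tips, and the initial velocities must compensate for this. Trajectories that stay on the line between the lenses do not feel that pull. If they start with the same tangential velocities, they cross before time $T$. They are therefore not minimizing, and even a small amount of matter added to the void cannot follow them.

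The paper is organized as follows. Section \ref{Basic} contains the representation of minimizers, a density bound and a stability statement. Section \ref{Examples} presents two explicit solutions. In section \ref{Traj}, we estimate the minimizing trajectories for \eqref{Value} and expand $u$ along $\{x_1=0\}$. Theorems \ref{thm1} and \ref{thm2} are proved in section \ref{Final}.

\section{Basic properties}\label{Basic}
The arguments in this section adapt standard ones from optimal transport with Lagrangian costs \cite{BB,V}, and they overlap with the results of \cite{L06}. We include them because we need singular terminal data and uniform bounds. Unless we say otherwise, constants depend only on $d$, $T$ and $a$.

For a function $V$ on $[0,T)\times\T^d$, set
$$
\|V\|=\int_0^Ta(t)\|V(t,\cdot)\|_\infty\,dt,\qquad A_V(\gamma)=\int_0^T\Big(\frac12|\dot\gamma|^2-a(t)V(t,\gamma)\Big)dt .
$$
We call $V$ {\it admissible} if $V$ and $\nabla V$ are continuous, $\|V\|<\infty$, and $\nabla V(t,\cdot)$ is log-Lipschitz, uniformly for $t$ in compact subsets of $[0,T)$. In this case $A_V$ is lower semicontinuous on $\Gamma$, and the minimum
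$$
c_V(x,y)=\min\{A_V(\gamma):\gamma(0)=x,\ \gamma(T)=y\}
$$
is attained. We have $|A_V-A_W|\le\|V-W\|$. Approximating $V$ by smooth functions shows that $c_V$ is continuous.

\begin{defn}
For $u\in C(\T^d)$, let $u^V(y)=\max_x\{u(x)-c_V(x,y)\}$, so that
$$
A_V(\gamma)\ge u(\gamma(0))-u^V(\gamma(T)),\qquad\gamma\in\Gamma .
$$
A curve is {\it calibrated} by $(V,u)$ if equality holds. Equivalently, it minimizes $A_V(\gamma)-u(\gamma(0))$ among all curves with the same final point.
\end{defn}

\begin{lem}\label{Calib}
Let $V$ be admissible and $u\in C(\T^d)$. Suppose $\eta$ is concentrated on calibrated curves and $\rho(0)=1$.\\
(i) The calibrated curves form a compact set on which $\int_0^T|\dot\gamma|^2dt\le C(1+\|V\|)$. The function $u$ is Lipschitz, with a constant controlled by $\|V\|$ and $\sup_{t\le T/2}\|\nabla V(t,\cdot)\|_\infty$.\\
(ii) Calibrated curves solve $\ddot\gamma=-a\nabla V(t,\gamma)$ on $[0,T)$. Two of them that meet at a time in $(0,T)$ coincide.\\
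(iii) If $u$ is differentiable at $x$, exactly one calibrated curve $X(\cdot,x)$ starts at $x$, and $\dot X(0,x)=-\nabla u(x)$. In particular, $\eta$ is the law of $x\mapsto X(\cdot,x)$ under Lebesgue measure.
\end{lem}
\begin{proof}
A calibrated curve satisfies $A_V(\gamma)=c_V(\gamma(0),\gamma(T))\le C+\|V\|$. This gives the energy bound, and compactness follows from lower semicontinuity. The starting points of calibrated curves form a closed set of full measure, so they fill $\T^d$. If $\gamma$ is calibrated, $\gamma(0)=x$, and $\xi\in H^1([0,T];\R^d)$ vanishes at $T$, then
\begin{equation}\label{Vary}
u(x+\xi(0))-u(x)\le A_V(\gamma+\xi)-A_V(\gamma).
\end{equation}
The choice $\xi=(1-2t/T)_+h$ shows that $u$ is Lipschitz. Taking first variations in \eqref{Vary} gives the differential equation, and also $\dot\gamma(0)=-\nabla u(x)$ when $u$ is differentiable at $x$. Solutions of the equation are determined by their position and velocity at one time, by Osgood's criterion. This proves (iii).

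If two calibrated curves meet at an interior time, exchange their tails. The sum of the actions does not change, so both new curves are calibrated. They are therefore $C^1$, which means that the original curves have the same velocity at the meeting time.
\end{proof}

The next estimate is a Jacobian comparison of the type used in \cite{CMS}. We write $M=\|\rho(T)\|_\infty$, with $M=\infty$ if $\rho(T)$ has no bounded density.

\begin{lem}\label{Density}
In Lemma \ref{Calib}, assume also that $V$ and its spatial derivatives of all orders are continuous on $[0,T]\times\T^d$, and that $\Delta V\ge-1$. Then
\begin{equation}\label{DensBound}
\rho(t)\le C\big(T-t+tM^{-1/d}\big)^{-d},\qquad 0\le t<T .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Vary}, $u$ is semiconcave. Let $x$ be a point where $u$ is twice differentiable in the sense of Alexandrov. Then $X(t,\cdot)$ is approximately differentiable at $x$, and its differential $Z(t)$ solves
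$$
\ddot Z=-aD^2V(t,X)Z,\qquad Z(0)=\mathrm{Id},\qquad\dot Z(0)=-D^2u(x).
$$
Expanding \eqref{Vary} to second order gives
$$
\int_0^T\big(|\dot\xi|^2-aD^2V(t,X)\xi\cdot\xi\big)dt-D^2u(x)\xi(0)\cdot\xi(0)\ge0\quad\text{whenever }\xi(T)=0 .
$$
Suppose $Z(t_0)e=0$ with $t_0<T$. The field equal to $Ze$ on $[0,t_0]$ and to zero afterwards makes this form vanish. It is then a minimizer of the form, hence $C^1$, and this forces $e=0$. Thus $j=(\det Z)^{1/d}$ is positive on $[0,T)$.

The matrix $B=\dot ZZ^{-1}$ is symmetric and $\dot B=-B^2-aD^2V$. Therefore
$$
\frac{\ddot j}{j}=\frac{(\operatorname{tr}B)^2}{d^2}-\frac{\operatorname{tr}B^2+a\Delta V}{d}\le\kappa^2,\qquad\kappa^2:=\frac{\max a}{d},
$$
and the maximum principle yields
$$
j(t)\ge\frac{\sinh\kappa(T-t)+j(T)\sinh\kappa t}{\sinh\kappa T}.
$$
By the area formula, $j(T)^d\ge1/M$ for almost every $x$. For $0<t<T$ the map $X(t,\cdot)$ is injective on a set of full measure. Another application of the area formula gives $\rho(t,X(t,x))=j(t)^{-d}$, and \eqref{DensBound} follows.
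\end{proof}

Let $G$ be the solution of $\Delta G=\delta_0-1$ with mean zero, so that $p(t)=G*\rho(t)$. When $d=2$, the function $G(x)-\frac1{2\pi}\log|x|$ is smooth near the origin.

\begin{lem}\label{Green}
Let $d=2$.\\
(i) If $0\le\mu\le N$ has mass $m>0$, then
$$
\|G*\mu\|_\infty\le Cm\log(2+N/m),\qquad\|\nabla G*\mu\|_{L^2}^2\le Cm^2\log(2+N/m).
$$
(ii) If $q$ has mean zero, $|\Delta q|\le N$ and $0<\epsilon<1/4$, then
$$
\|q\|_\infty\le C|\log\epsilon|^{1/2}\|\nabla q\|_{L^2}+CN\epsilon^2 .
$$
\end{lem}
\begin{proof}
For (i), split the convolution at radius $(m/N)^{1/2}$ and use $\|\nabla G*\mu\|_{L^2}^2=-\int(G*\mu)\mu$. For (ii), let $\mu$ be the uniform probability density on $B_\epsilon(x)$. Then $|q(x)-\int q\mu|\le CN\epsilon^2$ and $\int q\mu=-\int\nabla q\cdot\nabla G*\mu$, so (i) applies.
\end{proof}

Let $\eta$ and $\tilde\eta$ have finite action and potentials $p$ and $\tilde p$, with $p$ admissible. Expanding the square in \eqref{Action} gives
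\begin{equation}\label{Convex}
J(\tilde\eta)-J(\eta)=\int A_p\,d\tilde\eta-\int A_p\,d\eta+D(\tilde p,p),\qquad D(\tilde p,p):=\frac12\int_0^Ta\int_{\T^d}|\nabla(\tilde p-p)|^2 .
\end{equation}

\begin{prop}\label{Structure}
(i) Assume that $d=2$ or that $\rho_T$ has a bounded density. Then $J$ has exactly one minimizer $\eta$ subject to \eqref{BC}. It satisfies \eqref{DensBound}, its potential $p$ is admissible, and it is concentrated on curves calibrated by $(p,u)$ for a function $u$ that is unique up to a constant. Conversely, suppose a measure of finite action satisfies \eqref{BC}, has an admissible potential $p$, and is concentrated on curves calibrated by $(p,u)$ for some $u$. Then it is the minimizer.\\
(ii) Let $\rho_T^n\to\rho_T$ narrowly, where $d=2$ or $\sup_n\|\rho^n_T\|_\infty<\infty$. Then $\eta^n\to\eta$ narrowly, $\|p^n-p\|\to0$, and $u^n\to u$ uniformly after adding constants.\\
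(iii) Let $d=2$, let $Y\subset\T^2$ be closed and nonempty, and let $\Phi\in C(Y)$. Then $J(\eta)+\int\Phi\,d\rho(T)$ has exactly one minimizer among measures with $\rho(0)=1$ and $\rho(T)$ supported in $Y$. It is the minimizer in (i) for its own terminal measure, $u$ may be taken to be \eqref{Value}, and $\eta$-almost every curve attains the minimum in \eqref{Value}.
\end{prop}
\begin{proof}
1. Let $\omega_k$ be even mollifiers, and define $J_k$ by replacing $p$ with $\omega_k*p$ in \eqref{Action}. The direct method gives a minimizer $\eta_k$ of the corresponding problem in (i) or (iii). Let $p_k$ be its potential and $V_k=\omega_k*\omega_k*p_k$. Compare $\eta_k$ with $(1-\epsilon)\eta_k+\epsilon\nu$ and let $\epsilon\to0$. We find that $\eta_k$ also minimizes the linear functional $\int A_{V_k}d\nu$ under the same constraints, with $\int\Phi(\gamma(T))d\nu$ added in case (iii).

We now argue as in \cite{HK}. In case (iii), let $u_k$ be \eqref{Value} with $V_k$ in place of $p$. Integrating over paths shows that the linear functional is at least $\int u_k\,dx$. A Borel selection of classical minimizers attains this value; such a selection exists because the sets of minimizers are compact and have a closed graph. Hence $\eta_k$ is concentrated on curves that attain the minimum defining $u_k$, and these are calibrated by $(V_k,u_k)$.

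In case (i), the same selection shows that the linear minimum is the optimal transport cost for $c_{V_k}$. Kantorovich duality (Theorem 5.10 of \cite{V}) then provides $u_k$ such that $\eta_k$ is concentrated on calibrated curves.

2. Since $\Delta V_k\ge-1$, the densities $\rho_k$ satisfy \eqref{DensBound}. So $\|V_k(t,\cdot)\|_\infty$ is bounded by a fixed integrable function of $t$; when $M=\infty$ this follows from Lemma \ref{Green}. Also, $\nabla V_k$ is uniformly bounded for $t\le T/2$. By Lemma \ref{Calib}, the $\eta_k$ are supported in one compact set and the $u_k$ are uniformly Lipschitz.

Along a subsequence, $\eta_k\to\eta$ and $u_k\to u$ uniformly, after adding constants in case (i). The limit satisfies \eqref{DensBound}, so its potential $p$ is admissible and its action is finite. For each $t<T$ we have $V_k(t,\cdot)\to p(t,\cdot)$ uniformly, and so $\|V_k-p\|\to0$. Consequently, $c_{V_k}\to c_p$ and $u_k^{V_k}\to u^p$ uniformly. By lower semicontinuity, $\eta$ is concentrated on curves calibrated by $(p,u)$. In case (iii), $u$ is given by \eqref{Value} and these curves attain the minimum there.

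3. Let $\eta$ be any measure with these properties, and let $\tilde\eta$ be a competitor. Then $\int A_p\,d\tilde\eta\ge\int A_p\,d\eta$, with the terminal costs included in case (iii). By \eqref{Convex}, $\eta$ is a minimizer. If $\tilde\eta$ is also a minimizer, then it is concentrated on calibrated curves, and $\tilde\eta=\eta$ by Lemma \ref{Calib}(iii). The same lemma determines $\nabla u$ almost everywhere, so $u$ is unique up to a constant.

Finally, step 2 applies without change to the sequence $(\eta^n,p^n,u^n)$ in (ii). Its limit is identified by uniqueness.
\end{proof}

\section{Examples}\label{Examples}
Let $s$ and $\sigma$ be the solutions of $\ddot z=az$ with
$$
s(0)=0,\quad s(T)=1,\qquad\sigma(0)=1,\quad\sigma(T)=0,
$$
and put $\beta=\dot s(0)>0$. Both functions are monotone. The function $s$ is comparable to $t$, while $1-s$ and $\sigma$ are comparable to $T-t$. Their Wronskian is constant, so $\dot\sigma(T)=-\beta$. The examples below are the classical planar solutions of Zel'dovich \cite{Z}.

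\begin{ex}\label{OneD}
Let $d=1$ and let $\rho_T$ be smooth and positive. Choose the increasing diffeomorphism $S$ that pushes Lebesgue measure to $\rho_T$ and whose lift satisfies $\int_0^1(S(x)-x)dx=0$. Then $X(t,x)=x+s(t)(S(x)-x)$ is a diffeomorphism for each $t$. Its potential satisfies $\partial_xp(t,X)=x-X$, so $\ddot X=-a\,\partial_xp(t,X)$. This is a smooth solution of \eqref{EP}--\eqref{BC}. The restriction $d\ge2$ in Theorem \ref{thm1} is therefore necessary.
\end{ex}

\begin{ex}\label{Pancake}
Let $d=2$, and represent points of $\T^2$ by coordinates in $[-\frac12,\frac12]$. The trajectories
$$
X^0(t,x)=\Big(x_1+\big(\tfrac12\operatorname{sgn}x_1-x_1\big)s(t),\ x_2\Big)
$$
carry all of the mass onto $P$. Here we set $\operatorname{sgn}0=1$. Their density $\rho^0$ vanishes on the {\it void} $\{|x_1|<s/2\}$ and equals $1/(1-s)$ elsewhere. The potential is
\begin{equation}\label{p0}
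p^0(t,x)=p^0(t,0)-\tfrac12x_1^2+R(t,x_1),\qquad\partial_1^2R=\rho^0,
\end{equation}
where $R\ge0$ vanishes in the void, and $R\le Cx_1^2$ for $t\le T/2$. The curves $X^0_1(\cdot,x)$ and the curves $\theta s(t)$, $|\theta|\le\frac12$, all solve $\ddot z=-a\,\partial_1p^0(t,z)$. They are the integral curves of the bounded, continuous field
$$
b(t,x_1)=
\begin{cases}
\dfrac{\dot s}{s}\,x_1,&|x_1|\le s/2,\\[2mm]
\dfrac{\dot s}{1-s}\big(\tfrac12\operatorname{sgn}x_1-x_1\big),&s/2\le|x_1|\le1/2 .
\end{cases}
$$
Thus $\partial_tb+b\,\partial_1b=-a\,\partial_1p^0$ almost everywhere. Since $b$ is odd in $x_1$, there is a periodic Lipschitz function $w(t,x_1)$ with $\partial_1w=-b$, $\partial_tw=\frac12b^2+ap^0$ and $w(0,0)=0$. Its boundary values are
$$
w_0(x)=-\frac\beta2\big(|x_1|-x_1^2\big),\qquad w_T(y)=\int_0^Ta\,p^0(t,0)\,dt-\frac{\dot s(T)}2y_1^2 .
$$
Writing $A_0=A_{p^0}$, we obtain for every curve
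\begin{equation}\label{Slack}
A_0(\gamma)=w_0(\gamma(0))-w_T(\gamma(T))+I(\gamma),\qquad I(\gamma):=\frac12\int_0^T\Big(\big(\dot\gamma_1-b(t,\gamma_1)\big)^2+\dot\gamma_2^2\Big)dt .
\end{equation}
\end{ex}

We will need to know which curves make $I$ small. Given $x$ and $y$, let
$$
\hat\gamma(t)=\Big(y_1s(t)+x_1\sigma(t),\ x_2+\frac tT(y_2-x_2)\Big),\qquad
E(x,y)=\beta\Big(\frac{|x_1|}2-x_1y_1\Big)+\frac{(y_2-x_2)^2}{2T},
$$
where $y_2-x_2$ denotes the shortest representative.

\begin{lem}\label{Stab}
Let $\gamma$ join $x$ to $y$, and suppose that $I=I(\gamma)$ is sufficiently small.\\
(i) If $y\in P$, then $|\gamma_1(t)|\ge s(t)/2-C\sqrt I$ for all $t$.\\
(ii) If $|y_1|\le1/4$, then $|x_1|\le CI$ and
$$
I=E(x,y)+Q+O(I^2),\qquad\text{where}\quad\sup_t|\gamma-\hat\gamma|^2\le CQ .
$$
Moreover, $I(\hat\gamma)\le E(x,y)+Cx_1^2$ whenever $|x_1|,|y_1|\le1/4$.
\end{lem}
\begin{proof}
While $\gamma$ is in the void, $(\gamma_1/s)'=(\dot\gamma_1-b)/s$. By the Cauchy-Schwarz inequality,
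\begin{equation}\label{CS}
\int_t^T\frac{|\dot\gamma_1-b|}{s}\,dt'\le C\sqrt{I/t}.
\end{equation}
Suppose $y\in P$ and $\gamma(t)$ is in the void. Then $|\gamma_1|/s$ reaches $1/2$ at some time in $(t,T]$, and (i) follows from \eqref{CS}.

Now suppose $|y_1|\le1/4$. By \eqref{CS}, $\gamma$ stays in the void for $t\ge t_1:=C_1I$, provided $C_1$ is large. As $b$ is bounded, on $[0,t_1]$ we have $|\gamma_1|\le Ct_1+\sqrt{2It_1}\le CI$. In particular, $|x_1|\le CI$ and $\int_0^TaR(t,\gamma_1)dt=O(I^3)$.

The curve $\hat\gamma$ minimizes the quadratic functional $\frac12\int(|\dot\gamma|^2+a\gamma_1^2)$, and the minimum value is
$$
\frac{\dot s(T)}2y_1^2-\beta x_1y_1-\frac{\dot\sigma(0)}2x_1^2+\frac{(y_2-x_2)^2}{2T}.
$$
Combining this with \eqref{p0} and \eqref{Slack} gives
$$
I(\gamma)=E(x,y)+Q-\int_0^TaR(t,\gamma_1)\,dt+O(x_1^2),\qquad
Q=\frac12\int_0^T\Big(|\dot\gamma-\dot{\hat\gamma}|^2+a(\gamma_1-\hat\gamma_1)^2\Big)dt .
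$$
This proves (ii). The last assertion follows from the same identity with $\gamma=\hat\gamma$, because $R\ge0$.
\end{proof}

\section{Minimizing trajectories}\label{Traj}
In this section $d=2$, $Y$ is the set \eqref{Ydef}, and $r>0$ is a small parameter. We choose the terminal cost
$$
\Phi=w_T\ \text{ on }P,\qquad\Phi(y^\pm)=w_T(y^\pm)-\frac{r^2}{2T}.
$$
Let $\eta$, $X$, $\rho$, $p$ and $u$ be given by Proposition \ref{Structure}(iii). By uniqueness, they are symmetric under $x_1\mapsto-x_1$. We also have $\rho(t)\le C(T-t)^{-2}$. All constants are independent of $r$, and we set
$$
q=p-p^0,\qquad\delta=r^3|\log r|,\qquad\tau=r^{1/4}.
$$

For a curve $\gamma$ that starts at $x$ and ends in $Y$, let $F(\gamma)=A_0(\gamma)+\Phi(\gamma(T))-w_0(x)$. By \eqref{Slack}, $F=I$ if $\gamma$ ends in $P$, and $F=I-r^2/2T$ if it ends at $y^\pm$. Define
$$
\ell_\pm(x)=\beta\Big(\frac{|x_1|}2\mp\frac{x_1}4\Big)+\frac{x_2^2-r^2}{2T},\qquad\ell=\min\{0,\ell_+,\ell_-\}.
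$$
The set $L=\{\ell<0\}$ is a lens of length $2r$ and thickness of order $r^2$. By Lemma \ref{Stab}, there is a rectangle $L'=\{|x_1|\le Cr^2,\ |x_2|\le Cr\}$ containing $L$ with the following property:
\begin{equation}\label{Fexp}
\text{if }\gamma(T)=y^\pm\text{ and }F(\gamma)\le r^2,\text{ then }x\in L'\text{ and }F(\gamma)=\ell_\pm(x)+Q+O(r^4).
\end{equation}
Let $\hat X(\cdot,x)$ be $X^0(\cdot,x)$ if $x\notin L$. If $x\in L$, let it be the curve $\hat\gamma$ from $x$ to $y^+$ when $x_1\ge0$, and to $y^-$ when $x_1<0$. Then every curve $\gamma$ from $x$ to $Y$ satisfies
\begin{equation}\label{Fbounds}
F(\gamma)\ge\ell(x)-Cr^4\mathbf 1_{L'}(x),\qquad\text{while}\qquad F(\hat X(\cdot,x))\le\ell(x)+Cr^4\mathbf 1_{L'}(x).
\end{equation}

\begin{lem}\label{qSmall}
We have $\|q\|\le C\delta$. Moreover, the integral of $\|q(t,\cdot)\|_\infty$ over $[0,\tau]\cup[T-\tau,T]$ is $o(r^3)$.
\end{lem}
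\begin{proof}
Let $\hat\eta$, $\hat\rho$ and $\hat p$ correspond to $\hat X$. Apply \eqref{Convex} about the solution of Example \ref{Pancake}. It shows that the functional minimized by $\eta$ equals $\int F\,d\eta+D(p,p^0)$, up to an additive constant. Comparing $\eta$ with $\hat\eta$ and using \eqref{Fbounds}, we find
$$
D(p,p^0)\le D(\hat p,p^0)+Cr^7 .
$$
The function $\hat\rho(t)-\rho^0(t)$ is a difference of two nonnegative functions, each bounded by $C(T-t)^{-2}$ and of mass $|L|$. Since $|L|$ is comparable to $r^3$, Lemma \ref{Green}(i) gives $D(p,p^0)\le Cr^6|\log r|$.

Next use Lemma \ref{Green}(ii) with $\epsilon(t)=r^3(1-t/T)$. For any Borel set $H\subset[0,T]$,
$$
\int_H\|q(t,\cdot)\|_\infty\,dt\le Cr^3|\log r|^{1/2}\Big(\int_H|\log\epsilon(t)|\,dt\Big)^{1/2}+Cr^6 .
$$
The right side is at most $C\delta$ for $H=[0,T]$, and at most $C\tau^{1/2}\delta$ for the two end intervals.
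\end{proof}

Let $L^\pm=\{x:X(T,x)=y^\pm\}$, and let $\rho^\pm(t)$ be the image under $X(t,\cdot)$ of Lebesgue measure on $L^\pm$.

\begin{lem}\label{Shape}
We have $u=w_0+\ell+O(\delta)$. Let $\gamma$ attain the minimum in \eqref{Value} at $x$.\\
(i) If $\gamma(T)\in P$, then $\ell(x)\ge-C\delta$ and $|\gamma_1(t)|\ge s(t)/2-C\sqrt\delta$.\\
(ii) If $\gamma(T)=y^\pm$, then $\ell_\pm(x)\le\ell(x)+C\delta$ and
$$
\Big|\gamma(t)-\Big(\pm\frac{s(t)}4,\ \Big(1-\frac tT\Big)x_2\Big)\Big|\le C\sqrt\delta .
$$
(iii) For almost every $x_2$, the slice $\{x_1:(x_1,x_2)\in L^+\}$ has length
$$
\frac2{\beta T}(r^2-x_2^2)_++O(\delta),
$$
and it is empty when $|x_2|\ge2r$.
\end{lem}
\begin{proof}
As $|A_p-A_0|\le C\delta$, the bounds \eqref{Fbounds} give the formula for $u$, together with $F(\gamma)\le\ell(x)+C\delta$. In case (i), this says $0\le I(\gamma)\le\ell(x)+C\delta\le C\delta$, and Lemma \ref{Stab}(i) applies. In case (ii), \eqref{Fexp} gives $\ell_\pm(x)+Q\le\ell(x)+C\delta$. Hence $Q\le C\delta$, and the claim follows from Lemma \ref{Stab}(ii) and $|x_1|\le Cr^2$.

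Note that $\ell_--\ell_+=\beta x_1/2$. By (i) and (ii), up to null sets,
$$
\{x_1>C\delta,\ \ell_+<-C\delta\}\subset L^+\subset\{x_1\ge-C\delta,\ \ell_+\le C\delta\}.
$$
For $x_1\ge0$ we have $\ell_+=\beta x_1/4+(x_2^2-r^2)/2T$, and (iii) follows.
\end{proof}

We can now identify the contribution of self-gravity to the value function. Set
$$
\Lambda(\xi)=\int_{-1}^1(1-\zeta^2)\log|\xi-\zeta|\,d\zeta,\qquad\lambda=\frac1{\pi\beta T}\int_0^Ta(t)\,dt>0 .
$$

\begin{prop}\label{Expansion}
There are numbers $K_r$ such that, for each fixed $\xi\in(-1,1)$,
$$
u(0,r\xi)=K_r+\frac{r^2\xi^2}{2T}-\lambda r^3\Lambda(\xi)+o(r^3)\qquad\text{as }r\to0 .
$$
\end{prop}
\begin{proof}
1. Put $\theta(t)=1-t/T$ and $\hat\gamma(t)=(s(t)/4,\theta(t)r\xi)$. We claim that
\begin{equation}\label{qInt}
\int_0^Ta\,q(t,\gamma(t))\,dt=k_r+\lambda r^3\Lambda(\xi)+o(r^3),
\end{equation}
uniformly over curves with $\sup|\gamma-\hat\gamma|\le C\sqrt\delta$, where $k_r$ does not depend on $\xi$ or $\gamma$. By Lemma \ref{qSmall}, only the times $t\in[\tau,T-\tau]$ matter. For these we write $q=G*\rho^++h$.

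By Lemma \ref{Shape}, the measures $\rho(t)-\rho^+(t)$ and $\rho^0(t)$ vanish on the disc of radius $s(t)/8$ centered at $z(t)=(s(t)/4,0)$. Thus $\Delta h=|L^+|=O(r^3)$ on this disc, whose radius is at least $c\tau$ for some $c>0$. Lemma \ref{Green}(i) gives $\|h(t,\cdot)\|_\infty\le\|q(t,\cdot)\|_\infty+C\delta$. Since $|\gamma(t)-z(t)|\le Cr$, the interior gradient estimate yields
$$
\int_\tau^{T-\tau}|h(t,\gamma(t))-h(t,z(t))|\,dt\le C\frac r\tau\,\delta+Cr^4=o(r^3).
$$
So the contribution of $h$ can be absorbed into $k_r$.

2. It remains to compute
$$
G*\rho^+(t,\gamma(t))=\int_{L^+}G(\gamma(t)-X(t,x))\,dx .
$$
For $x\in L^+$ and $t\le T-\tau$, Lemma \ref{Shape}(ii) gives
$$
\gamma(t)-X(t,x)=\theta(t)r\Big[\Big(0,\ \xi-\frac{x_2}r\Big)+O\big(r^{1/4}|\log r|^{1/2}\big)\Big].
$$
On the part of $L^+$ where $|\xi-x_2/r|\ge r^{1/8}$, we therefore have, uniformly,
\begin{equation}\label{Gexp}
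G(\gamma(t)-X(t,x))=g_r(t)+\frac1{2\pi}\log\Big|\xi-\frac{x_2}r\Big|+o(1).
\end{equation}
Here $g_r(t)=O(|\log r|)$ does not depend on $x$, $\xi$ or $\gamma$.

The rest of $L^+$ has measure $O(r^{3+1/8})$ by Lemma \ref{Shape}(iii), and its image has density at most $C\tau^{-2}$. By Lemma \ref{Green}(i), it contributes $O(r^{3+1/8}|\log r|)$ to the integral. The same bound holds for the integral of the first two terms on the right of \eqref{Gexp} over this part. Integrating with the help of Lemma \ref{Shape}(iii), we get
$$
G*\rho^+(t,\gamma(t))=|L^+|\,g_r(t)+\frac{r^3}{\pi\beta T}\Lambda(\xi)+o(r^3),
$$
uniformly for $t\in[\tau,T-\tau]$. This proves \eqref{qInt}.

3. At $x=(0,r\xi)$ we have $\ell(x)=-r^2(1-\xi^2)/2T$, which is less than $-C\delta$ for small $r$. By Lemma \ref{Shape} and symmetry, the minimum in \eqref{Value} is attained by a curve $\gamma$ that ends at $y^+$ and satisfies $\sup|\gamma-\hat\gamma|\le C\sqrt\delta$. The definition of $I$ shows that $I(\gamma)\ge r^2\xi^2/2T=I(\hat\gamma)$. As $w_0(x)=0$, it follows that
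$$
\ell(x)-\int_0^Ta\,q(t,\gamma)\,dt\ \le\ u(x)\ \le\ \ell(x)-\int_0^Ta\,q(t,\hat\gamma)\,dt .
$$
We conclude by applying \eqref{qInt} to both sides.
\end{proof}

\section{Loss of regularity}\label{Final}
In any dimension, the set $\Sigma=\{y_1=0\}\cup\{y_1=1/2\}$ separates the torus into the two open strips $S^\pm=\{0<\pm y_1<1/2\}$. We first show, for the solution of section \ref{Traj}, that no calibrated curve leads from a point near the tip of the lens to $\Sigma$.

\begin{prop}\label{Gap}
If $r$ is small enough, no curve calibrated by $(p,u)$ starts at $x^*=(0,9r/10)$ and ends in $\Sigma$.
\end{prop}
\begin{proof}
1. Suppose $\gamma$ is such a curve, and let $y=\gamma(T)$. The constant curve at $y$ has $I=0$. Comparing $\gamma$ with it, and using \eqref{Slack} and Lemmas \ref{qSmall} and \ref{Shape}, we obtain
$$
I(\gamma)-\ell(x^*)\le-\ell(y)+C\delta .
$$
If $y_1=1/2$, then $\ell(y)=0$. This is impossible, because $-\ell(x^*)$ is a positive multiple of $r^2$. So $y_1=0$ and $I(\gamma)\le Cr^2$. Lemma \ref{Stab}(ii) then gives $|\gamma_1(t)|\le Cr$ for all $t$.

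2. Let $e=(0,r/20)$ and $\gamma^\pm(t)=\gamma(t)\pm(1-t/T)e$. Since $p^0$ does not depend on $x_2$,
$$
A_0(\gamma^+)+A_0(\gamma^-)-2A_0(\gamma)=\frac{|e|^2}T .
$$
For $t\ge\tau$, Lemma \ref{Shape} shows that both $\rho(t)$ and $\rho^0(t)$ vanish on $\{|x_1|<s(t)/8\}$. Hence $q(t,\cdot)$ is harmonic there, and
$$
|q(t,\gamma^\pm(t))-q(t,\gamma(t))|\le C\frac r\tau\|q(t,\cdot)\|_\infty .
$$
Together with Lemma \ref{qSmall}, this gives $\int_0^Ta\,|q(t,\gamma^\pm)-q(t,\gamma)|\,dt=o(r^3)$. It now follows from \eqref{Vary} that
\begin{equation}\label{Upper}
u(x^*+e)+u(x^*-e)-2u(x^*)\le\frac{|e|^2}T+o(r^3).
\end{equation}

3. By Proposition \ref{Expansion}, the left side of \eqref{Upper} equals
$$
\frac{|e|^2}T-\lambda r^3\big[\Lambda(0.95)+\Lambda(0.85)-2\Lambda(0.9)\big]+o(r^3).
$$
The second derivative of $(1-\zeta^2)_+$ is $2\delta_1+2\delta_{-1}-2\cdot\mathbf 1_{(-1,1)}$. Convolving it with the logarithm gives
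$$
\Lambda''(\xi)=4-2\xi\log\frac{1+\xi}{1-\xi},\qquad|\xi|<1 .
$$
On $[0.85,0.95]$ the logarithm exceeds $2.5$, so $\Lambda''<0$ there. The quantity in brackets is therefore negative, which contradicts \eqref{Upper} for small $r$.
\end{proof}

\begin{defn}\label{Tear}
Let $\rho_T$, $\eta$, $p$ and $u$ be as in Proposition \ref{Structure}(i). We say that $\rho_T$ is {\it tearing} if there is an open ball $B$, with concentric ball $\frac12B$ of half the radius, such that:\\
(a) $c_p(x,y)+u^p(y)>u(x)$ for all $(x,y)\in\overline B\times\Sigma$;\\
(b) each of the two sets $\{\gamma:\gamma(0)\in\frac12B,\ \gamma(T)\in S^\pm\}$ has positive $\eta$-measure.
\end{defn}

Condition (a) says that no calibrated curve joins $\overline B$ to $\Sigma$. It is a strict inequality between continuous functions on a compact set, and the sets in (b) are open. So both conditions persist under the convergence in Proposition \ref{Structure}(ii).

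\begin{lem}\label{TearLem}
If $\rho_T$ is tearing, then conclusions (i) and (ii) of Theorem \ref{thm1} hold.
\end{lem}
\begin{proof}
Suppose that $X(T,\cdot)$ agrees almost everywhere with a continuous map $S$. The identity $c_p(x,S(x))+u^p(S(x))=u(x)$ holds for almost every $x$, and hence for every $x$. By (a), the connected set $S(B)$ avoids $\Sigma$. By (b), it meets both $S^+$ and $S^-$. This contradiction proves (i).

Let $B'=\frac34B$. Calibrated curves are uniformly H\"older continuous. So for all small $t>0$, every calibrated curve that starts in $\frac12B$ is in $B'$ at time $t$, and every calibrated curve that is in $B'$ at time $t$ starts in $B$. Fix such a $t$ and define
$$
K^\pm=B'\cap\{\gamma(t):\gamma\text{ is calibrated and }\gamma(T)\in S^\pm\}.
$$
These sets are nonempty by (b), and they are disjoint by Lemma \ref{Calib}(ii). They are relatively closed in $B'$, by (a) and the compactness of the set of calibrated curves. As $B'$ is connected, some $z\in B'$ belongs to neither. By (a), no calibrated curve passes through $(t,z)$. By compactness, the same is true on a neighborhood of $(t,z)$, and $\rho$ vanishes there.
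\end{proof}

\begin{proof} (of Theorem \ref{thm2})
Fix $r$ as in Proposition \ref{Gap}, and let $\rho_*$ be the terminal measure of the minimizer in section \ref{Traj}. By continuity, condition (a) holds for a small ball $B$ centered at $x^*$. Since $P\subset\Sigma$, almost every point of $B$ is sent to $y^+$ or to $y^-$. The minimizer and the ball are symmetric under $x_1\mapsto-x_1$, so half of $\frac12B$ is sent to each of these points. Thus $\rho_*$ is tearing. By Proposition \ref{Structure}(ii), so is every measure in a narrow neighborhood of $\rho_*$, and Lemma \ref{TearLem} applies.
\end{proof}

\begin{proof} (of Theorem \ref{thm1})
1. The convolution of $\rho_*$ with the heat kernel at a small time is smooth and strictly positive, and it is tearing by the previous proof. This gives an example for $d=2$.

For $d\ge3$, regard this density as a function on $\T^d$ that does not depend on $x''=(x_3,\dots,x_d)$. Extend $p$ and $u$ in the same way, and let the trajectories keep $x''$ fixed. These trajectories are calibrated, so by Proposition \ref{Structure}(i) they form the minimizer. The cost $c_p$ increases by $\operatorname{dist}(x'',y'')^2/2T$, and $u^p$ is unchanged. Conditions (a) and (b) therefore hold for the ball of the same radius centered at $(x^*,0)$.

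In every dimension, Proposition \ref{Structure}(ii) shows that all probability densities uniformly close to this one are tearing. Lemma \ref{TearLem} gives (i) and (ii) for each of them.

2. Suppose that $(\rho,v)$ is a $C^1$ solution with $\operatorname{curl}v=0$ for one of these densities. The continuity equation gives $\rho>0$, and hence
$$
\partial_tv+\nabla\big(\tfrac12|v|^2+ap\big)=0 .
$$
In particular, the mean $\bar v$ of $v$ is constant in time. The Galilean transform
$$
\rho(t,x+(t-T)\bar v),\qquad v(t,x+(t-T)\bar v)-\bar v
$$
again satisfies \eqref{EP} and \eqref{BC}, because the initial density is constant. So we may assume $\bar v=0$. Then $v=\nabla\psi$ for a periodic function $\psi$ that solves the Hamilton-Jacobi equation
$$
\partial_t\psi+\tfrac12|\nabla\psi|^2+ap=0 .
$$
For every curve $\gamma$,
$$
A_p(\gamma)=\psi(T,\gamma(T))-\psi(0,\gamma(0))+\frac12\int_0^T|\dot\gamma-v(t,\gamma)|^2dt .
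$$
The integral curves of $v$ are thus calibrated by $(p,-\psi(0,\cdot))$, and by Proposition \ref{Structure}(i) they form the minimizer. But the flow of $v$ is continuous, which contradicts (i). This proves (iii).
\end{proof}

\begin{rem}
Restricting to small displacements does not restore regularity. For a positive integer $N$, the minimizer for $\rho_T(Nx)$ is the periodic rescaling of the minimizer for $\rho_T$. Indeed, the rescaled trajectories are calibrated by $(N^{-2}p(t,Nx),\,N^{-2}u(Nx))$. The conclusions (i)--(iii) therefore occur for smooth positive densities whose trajectories all have length $O(1/N)$.
\end{rem}

\begin{rem}
Our proof uses that $a$ is positive on a finite interval. The model of \cite{B7} starts at the time when the scale factor vanishes, which corresponds to an infinite horizon in \eqref{EP}; it is not covered here. We also do not decide whether the minimizer for smooth positive data is smooth outside a closed set of measure zero.
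\end{rem}

\end{document}
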